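\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\N}{\mathbf N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonvanishing and Selmer groups for canonical Hecke characters in all weights}
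\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field of odd discriminant $-D<-3$, and let $\psi$ be a canonical Hecke character of $K$. For $2k-1$ prime to the class number, one expects the central value $L(\psi^{2k-1},k)$ to vanish only when the root number is $-1$. We prove this simultaneously for all $k$, for every $D$ outside a set having $O(X^\epsilon)$ elements up to $X$. Earlier general results require $D$ to be large in terms of $k$, or $k$ to be large in terms of $D$.

When the root number is $-1$ we show, for the same $D$ and again in every weight, that the Bloch--Kato Selmer group at a suitable prime is one-dimensional and is spanned by the class of an algebraic cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $D>3$ be a squarefree integer with $D\equiv 3\pmod 4$. Put $K=\Q(\sqrt{-D})\subset\C$ and $\fd=(\sqrt{-D})$. We write $\Cl$ for the class group of $K$, $h$ for its order, and $h_0$ for the order of the principal genus, that is, of the subgroup of squares. If $D$ is prime then $h_0=h$.

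View the Jacobi symbol $\eps=(\frac{\cdot}{D})$ as a character of $(\cO_K/\fd)^\times$. For $k\geq1$, let $X_k$ be the set of the $h$ Hecke characters $\chi$ of conductor $\fd$ such that
\[
\chi((\alpha))=\eps(\alpha)\alpha^{2k-1}.
\]
The members of $X_1$ are the \emph{canonical} characters; for prime $D$ they belong to Gross's $\Q$-curves \cite{Gro}. A character $\chi\in X_k$ satisfies $\chi(\bar\fa)=\overline{\chi(\fa)}$, and its theta series $f_\chi$ is a newform of weight $2k$ on $\Gamma_0(D^2)$. The function $L(\chi,s)$ has center $s=k$ and root number
\[
w_k=(-1)^{k-1}\Bigl(\frac2D\Bigr).
\]
The problem studied here is whether the root number accounts for all central vanishing in this family. We work under the following hypothesis, which does not involve $k$:
\begin{equation}\label{H}
\text{$p\geq5$ is a prime that splits in $K$, and $p^2\leq 8h_0$.}\tag{spl}
\end{equation}

\begin{thmintro}\label{A}
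Suppose that some prime $p$ satisfies \eqref{H}, and let $k\geq1$ be any integer with $w_k=+1$. Then
\[
L(\chi,k)\neq0
\]
for some $\chi\in X_k$. If $2k-1$ is prime to $h$, this holds for every $\chi\in X_k$.
\end{thmintro}

For $k=1$ and all $D$, the nonvanishing is a theorem of Montgomery--Rohrlich \cite{MR}. For $k>1$ it has been proved when $D$ is large in terms of $k$; see \cite{RVY,Yan,LX}, and \cite{KMY} for quantitative results. In the opposite regime, Greenberg's method \cite{Gre} fixes the field and allows finitely many exceptional weights. Congruences at the prime $2$ were used by Rodriguez Villegas \cite{RV} for $k=1$ and prime $D\equiv7\pmod 8$, and by Rodriguez Villegas--Zagier \cite{RVZ} for $D=7$ in all weights.

The proof of Theorem~\ref{A} bounds the $p$-adic valuation of the central value independently of $k$. This lets us reach the other sign as well. For a prime $\mathfrak P$ of the coefficient field of $f_\chi$, let $V_{\chi,\mathfrak P}$ be the self-dual twist of the $\mathfrak P$-adic Galois representation of $f_\chi$.

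\begin{thmintro}\label{B}
Let $p$ satisfy \eqref{H}, and let $k\geq1$ be any integer with $w_k=-1$. Then for some $\chi\in X_k$ there is a prime $\mathfrak P\mid p$ such that
\[
\dim \mathrm H^1_f(\Q,V_{\chi,\mathfrak P})=1,
\]
and this Selmer group is spanned by the Abel--Jacobi image of a generalized Heegner cycle. If $2k-1$ is prime to $h$, such a prime $\mathfrak P$ exists for every $\chi\in X_k$.
\end{thmintro}

\begin{rem}
For $k=1$, the Selmer rank is known from the simple zero found by Miller--Yang \cite{MY} and the theorems of Gross--Zagier and Kolyvagin--Logachev. For $k>1$, a simple zero is not known to imply Selmer rank one, so the conclusion of Theorem~\ref{B} does not follow from analytic nonvanishing even for a single weight.

For fixed $k$ and large $D$, the estimates of Liu--Xu \cite{LX} give a simple zero for some member of $X_k$. If $2k-1$ is prime to $h$ and \eqref{H} holds, both sides of the Bloch--Kato rank conjecture are therefore equal to $1$ for that character and a suitable $\mathfrak P$.
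\end{rem}

Hypothesis \eqref{H} can almost always be met.

\begin{thmintro}\label{C}
For every $\epsilon>0$, the number of $D\leq X$ for which no prime satisfies \eqref{H} is $O_\epsilon(X^\epsilon)$. If the quadratic Dirichlet $L$-functions have a common zero-free half-plane $\mathrm{Re}(s)>1-\delta$ with $\delta>0$, there are only finitely many such $D$.
\end{thmintro}

For example, $p=5$ satisfies \eqref{H} whenever $D\equiv\pm1\pmod5$ and $h_0\geq4$.

\subsection{Outline of the proofs}

Hecke expressed $L(\chi,k)$ through CM values of derivatives of an Eisenstein series of level $D$. The factorization formula of Rodriguez Villegas--Zagier \cite{RVZ} turns this expression into the squared absolute value of a character sum. The terms of that sum are CM values of a Maass--Shimura derivative $\partial^jg$, where $j=\lfloor (k-1)/2\rfloor$ and $g$ is one of two unary theta series whose level does not depend on $D$. We reprove their formula in \S\ref{sec:square}, because we need control of every constant in it. As in \cite{RVY,Yan}, it then suffices to find one CM point at which $\partial^jg$ does not vanish.

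The degree of $\partial^jg/g$ as a polynomial in the Eisenstein series grows with $j$, so one cannot count its zeros uniformly over $\C$. We count them modulo $p$ instead, in \S\ref{sec:modp}. By a theorem of Katz, $\partial$ acts as $q\frac{d}{dq}$ at ordinary CM points. The exponents of $g$ are squares divided by $8$, so only $j$ modulo $(p-1)/2$ matters. All weights are thus governed by finitely many modular forms modulo $p$, each with at most $(p^2-1)/8$ zeros. The principal genus supplies $h_0$ points that remain distinct modulo $p$, and by \eqref{H} they cannot all be zeros. The $p$-adic interpolation of these square roots was studied by Sofer \cite{Sof}. Density of CM points is also the source of the nonvanishing theorems of Hida \cite{Hid} and Burungale--Tian \cite{BT}.

For Theorem~\ref{B}, we let weights of sign $+1$ tend $p$-adically to $1-k$. The uniform bound shows that Katz's $p$-adic $L$-function is nonzero at a point outside its range of interpolation. Results of Castella and Castella--Parker \cite{Cas} then determine the Selmer group.

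\subsection{On the hypotheses}

We do not settle the problem for every $D$. Bounds of Burgess type give a split prime of size $D^{1/4+\epsilon}$, while \eqref{H} asks for one of size about $h_0^{1/2}=D^{1/4+o(1)}$. As in earlier work, the coprimality of $2k-1$ and $h$ serves to make $X_k$ a single Galois orbit. In Theorem~\ref{B} we make no claim about the other primes above $p$, or about $L'(\chi,k)$.

\section{Central values and theta values}\label{sec:square}

Throughout, $p\geq5$ is a prime split in $K$, and $e(x)=e^{2\pi ix}$. In this section and the next we fix $k$ with $w_k=+1$ and put $n=k-1$. The condition on the sign says that
\begin{equation}\label{parity}
n\equiv\frac{D+1}{4}\pmod 2.
\end{equation}
For $\chi\in X_k$, let $\lambda=\chi\N^{-n-1/2}$ be the associated unitary character.

\subsection{CM points}

Choose one prime of $K$ above each odd split prime other than $p$, and let $\cM$ be the monoid of ideals that they generate. The image of $\cM$ in $\Cl$ is a subgroup that contains each class or its inverse, so it is all of $\Cl$.

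An ideal $\fa\in\cM$ of norm $a$ can be written as
\[
\fa=\Z a+\Z\frac{B+\sqrt{-D}}2,\qquad B\equiv1\ (\mathrm{mod}\ 16),\quad B\equiv0\ (\mathrm{mod}\ D).
\]
The integer $B$ is determined modulo $16aD$, and the same $B$ serves for every divisor of $\fa$. Put
\[
\tau_\fa=\frac{B+\sqrt{-D}}{2a},\qquad z_\fa=\frac{\tau_\fa}{D}.
\]
Both points are well defined modulo $8\Z$.

\subsection{Periods of weight one forms}

On forms of weight $w$, the Maass--Shimura operator is $\partial=\frac1{2\pi i}\frac{\partial}{\partial z}-\frac{w}{4\pi y}$, where $y=\mathrm{Im}(z)$. In terms of the Laguerre polynomials $\ell_j^{(\alpha)}$, its iterates are given by
\begin{equation}\label{laguerre}
\partial^je(Nz)=\frac{j!}{(-4\pi y)^j}\,\ell_j^{(w-1)}(4\pi Ny)\,e(Nz).
\end{equation}
Put $\Lambda(t)=\ell_n^{(0)}(t)e^{-t/2}$. For $F=\sum r(N)q^N\in M_1(\Gamma_0(D),\eps)$ and $\fa\in\cM$, define
\begin{equation}\label{period}
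P(F,\fa)=\frac{(-2\pi/\sqrt D)^n}{n!}\cdot\frac{\partial^nF(z_\fa)}{\chi(\bar\fa)}
=\frac{\lambda(\fa)}{\sqrt a}\sum_{N\geq0}r(N)\,\Lambda\Bigl(\frac{2\pi N}{a\sqrt D}\Bigr)\,e\Bigl(\frac{NB}{2aD}\Bigr).
\end{equation}
For $\cC\in\Cl$, let $\Theta_\cC=\sum_{m,l\in\Z}q^{Q(m,l)}$, where $Q$ is a binary quadratic form in the class $\cC$. Then $\Theta_\cC=\Theta_{\cC^{-1}}$ lies in $M_1(\Gamma_0(D),\eps)$.

\begin{lemma}\label{lem:hecke}
The number $P(F,\fa)$ depends only on $F$ and the class of $\fa$. Moreover,
\[
L(\chi,k)=\frac{\pi}{\sqrt D}\sum_{\fa\in\Cl}\sum_{\cC\in\Cl}P(\Theta_\cC,\fa).
\]
\end{lemma}

\begin{proof}
We have $\Z+\Z z_\fa=(\bar\fa\fd)^{-1}$ and $\Z+\Z Dz_\fa=\bar\fa^{-1}$. Suppose that $\bar\fa'=\mu\bar\fa$ with $\mu\in K^\times$. Then $z_{\fa'}=\gamma z_\fa$ for some $\gamma\in\Gamma_0(D)$ whose bottom row $(c,d)$ satisfies $cz_\fa+d=\mu$. Since $\mu\equiv d\pmod\fd$, we get
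\[
\partial^nF(z_{\fa'})=\eps(d)\mu^{2n+1}\partial^nF(z_\fa)=\chi((\mu))\,\partial^nF(z_\fa).
\]
This proves the first assertion.

By Hecke's formula, the value at $s=0$ of
\[
E(z,s)=\frac12\sum_{(c,d)\neq(0,0)}\frac{\eps(d)\,y^s}{(Dcz+d)\,|Dcz+d|^{2s}}
\]
is $E=\frac{\pi}{\sqrt D}\sum_\cC\Theta_\cC$. The operator $\partial^n$ multiplies the general term by
\[
\frac{(s+1)\cdots(s+n)}{(-4\pi y)^n}\Bigl(\frac{Dc\bar z+d}{Dcz+d}\Bigr)^n.
\]
At $z=z_\fa$, the numbers $\alpha=a(Dcz+d)$ run through $\fa$, and $\eps(\bar\alpha)=\eps(ad)=\eps(d)$. Write $(\bar\alpha)=\bar\fa\fc$. Then $\fc$ runs twice through the integral ideals in the class of $\fa$. By analytic continuation to $s=0$, it follows that $P(E,\fa)$ is the value at $k$ of the partial $L$-function of $\chi$ for this class. Summing over the classes gives the result.
\end{proof}

\subsection{Factorization}

Let $H_n$ be the $n$-th Hermite polynomial. For $\tau$ with imaginary part $y>0$, put
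\[
f_\tau(x)=\frac{(2y)^{1/4}}{\sqrt{2^nn!}}\,H_n(\sqrt{2\pi y}\,x)\,e^{\pi i\tau x^2},\qquad
\vartheta(\tau)=\sum_{x\in\frac12+\Z}e(nx/2)f_\tau(x).
\]
Then $\vartheta(\tau+8)=\vartheta(\tau)$ and $\overline{\vartheta(\tau)}=(-1)^n\vartheta(-\bar\tau)$. For odd $a$ put $\sigma(a)=(-1)^{n(a-1)/2}$; this is multiplicative in $a$. The next identity is due to Rodriguez Villegas--Zagier \cite{RVZ}.

\begin{prop}\label{prop:factor}
For $\fa,\fc\in\cM$ we have
\[
P(\Theta_{\fa\fc},\fa)=\lambda(\fa)\sigma(a)\,\vartheta(\tau_{\fa^2\fc})\,\overline{\vartheta(\tau_\fc)}.
\]
\end{prop}

\begin{proof}
We use the classical formula for the Fourier--Wigner transform of a Hermite function (see \cite[\S1.9]{Fol}). For real $s$ and $t$ it reads
\begin{equation}\label{wigner}
\int_{-\infty}^{\infty}f_\tau(u+s/2)\,\overline{f_\tau(u-s/2)}\,e(tu)\,du=\Lambda\bigl(\pi|s\tau+t|^2/y\bigr).
\end{equation}
From the definitions,
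\[
\vartheta(\tau/a)\overline{\vartheta(a\tau)}=\sum_{x,x'\in\frac12+\Z}e\bigl(n(x-x')/2\bigr)f_\tau(x/\sqrt a)\,\overline{f_\tau(\sqrt a\,x')}.
\]
Since $a$ is odd, $m=x-ax'$ is an integer, and $e(n(x-x')/2)=\sigma(a)(-1)^{nm}$. The arguments of $f_\tau$ are $u\pm s/2$, where $s=m/\sqrt a$ and $u\in\sqrt a\,(\frac12+\frac m{2a}+\Z)$. Poisson summation in $u$ and \eqref{wigner} give
\begin{equation}\label{poisson}
\vartheta(\tau/a)\overline{\vartheta(a\tau)}=\frac{\sigma(a)}{\sqrt a}\sum_{m,l\in\Z}(-1)^{nm+l}\,e\Bigl(-\frac{ml}{2a}\Bigr)\,\Lambda\Bigl(\frac{\pi|m\tau+l|^2}{ay}\Bigr).
\end{equation}

Now choose $B$ for the ideal $\fa^2\fc$, and put $A=\N(\fa\fc)$, $C=(B^2+D)/4A$ and $\tau=\tau_{\fa\fc}$. Then $\tau/a=\tau_{\fa^2\fc}$ and $a\tau=\tau_\fc$. The form
\[
N=A|m\tau+l|^2=Cm^2+Bml+Al^2
\]
has theta series $\Theta_{\fa\fc}$, and the argument of $\Lambda$ in \eqref{poisson} equals $2\pi N/(a\sqrt D)$.

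It remains to compare the phases. The integers $A/a$ and $B/D$ are odd. Also $aD$ divides $C$, and $C\equiv n\pmod2$ by \eqref{parity}. Since $B^2/D=4AC/D-1$, we find
\[
e\Bigl(\frac{NB}{2aD}\Bigr)=(-1)^{nm+l}\,e\Bigl(-\frac{ml}{2a}\Bigr).
\]
The result now follows from \eqref{period} and \eqref{poisson}.
\end{proof}

\subsection{The square root of the central value}

For $\fb,\fg\in\cM$ put
\[
t_\fg(\fb)=\lambda(\fb)\,\sigma(\N\fb)\,\vartheta(\tau_{\fb^2\fg}).
\]
Proposition~\ref{prop:factor} says that $t_\fg(\fa\fb)\overline{t_\fg(\fb)}=P(\Theta_{\fa\fb^2\fg},\fa)$. If $\fa$ is principal, Lemma~\ref{lem:hecke} gives
\[
t_\fg(\fa\fb)\overline{t_\fg(\fb)}=|t_\fg(\fb)|^2=|t_\fg(\fa\fb)|^2,
\]
and so $t_\fg(\fa\fb)=t_\fg(\fb)$. If $\fb$ and $\fb'$ lie in the same class, then $\fb\fb'^h$ is a multiple of each of them by a principal ideal in $\cM$. Hence $t_\fg$ is a function on $\Cl$, and
\begin{equation}\label{rankone}
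t_\fg(x)\,\overline{t_\fg(x')}=P(\Theta_{xx'\fg},x/x')\qquad(x,x'\in\Cl).
\end{equation}
Put $S_\fg(\chi)=\sum_{x\in\Cl}t_\fg(x)$. We drop the index when $\fg=\cO_K$.

\begin{prop}\label{prop:square}
\hfill
\begin{enumerate}
\item[(i)] For all $x,x'\in\Cl$ we have $t(x)\overline{t(x')}=t(x'^{-1})\overline{t(x^{-1})}$.
\item[(ii)] If $S(\chi)\neq0$, then
\[
L(\chi,k)=\frac{\pi}{\sqrt D\cdot\#\Cl[2]}\,|S(\chi)|^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{rankone} and the equality $\Theta_\cC=\Theta_{\cC^{-1}}$.

For (ii), let $\fg$ run through representatives of the genera, one of them being $\cO_K$. The map $(x,x',\fg)\mapsto(x/x',xx'\fg)$ onto $\Cl\times\Cl$ has fibers of size $\#\Cl[2]$. By Lemma~\ref{lem:hecke} and \eqref{rankone},
\[
L(\chi,k)=\frac{\pi}{\sqrt D\cdot\#\Cl[2]}\sum_\fg|S_\fg(\chi)|^2.
\]
We show that at most one term is nonzero.

Let $d\mid D$. Let $\mathcal D$ be the class of the ideal of norm $d$, and let $\gamma_d$ be the genus character attached to $d$. A CM point $z_\fa$ with $\fa$ in the class $\mathcal D$ is the image of $z_{\cO_K}$ under an Atkin--Lehner matrix $W$ of determinant $d$. By \cite[Ch.~IV, Lem.~2.3]{GZ}, the form $\Theta_{\cC\mathcal D}|W$ equals $\gamma_d(\cC)\Theta_\cC$ times a constant independent of $\cC$. Therefore
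\[
P(\Theta_{\cC\mathcal D},\mathcal D)=u_d\,\gamma_d(\cC)\,P(\Theta_\cC,\cO_K)
\]
with $u_d$ independent of $\cC$. Take $\cC=x^2\fg$. By \eqref{rankone} we obtain
\[
t_\fg(x\mathcal D)\overline{t_\fg(x)}=u_d\gamma_d(\fg)|t_\fg(x)|^2,\qquad |t_\fg(x\mathcal D)|=|t_\fg(x)|.
\]
Thus $t_\fg(x\mathcal D)=u_d\gamma_d(\fg)t_\fg(x)$ for all $x$. If $S_\fg(\chi)\neq0$, this forces $u_d\gamma_d(\fg)=1$ for every $d\mid D$, and these conditions determine the genus of $\fg$.
\end{proof}

\section{Theta values modulo $p$}\label{sec:modp}

Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$, and let $\fp$ be the prime of $K$ that it induces. The words \emph{integral} and \emph{unit}, and the valuation $\ord_p$, refer to this embedding.

\subsection{Derivatives of unary theta series}

Let $\eta$ be Dedekind's function, and put $j=\lfloor n/2\rfloor$ and
\[
g(\tau)=\begin{cases}
\displaystyle\sum_{m\geq1\text{ odd}}q^{m^2/8}=\eta(2\tau)^2/\eta(\tau)&\text{if $n$ is even,}\\[1.2em]
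\displaystyle\sum_{m\geq1\text{ odd}}\Bigl(\frac{-4}{m}\Bigr)mq^{m^2/8}=\eta(\tau)^3&\text{if $n$ is odd.}
\end{cases}
\]
Thus $g$ has weight $w=n+\frac12-2j\in\{\frac12,\frac32\}$. Recall that
\[
H_{2j}(x)=(-4)^jj!\,\ell_j^{(-1/2)}(x^2),\qquad H_{2j+1}(x)=2(-4)^jj!\,x\,\ell_j^{(1/2)}(x^2).
\]
Comparing with \eqref{laguerre}, we get
\begin{equation}\label{hermite}
\vartheta(\tau)=u\cdot\frac{\pi^{n/2}y^{n/2+1/4}}{\sqrt{n!}}\cdot\partial^jg(\tau),
\end{equation}
where $u$ is a root of unity times a rational power of $2$.

Let $E_\kappa$ be the Eisenstein series of level one and weight $\kappa$ with constant term $1$, and let $E_2^*=E_2-3/(\pi y)$. Put $\theta=q\frac d{dq}$ and $R_\kappa=M_\kappa(\Gamma_0(2),\Z_{(p)})$. The product formulas for $g$ show that $\theta g/g-\frac w{12}E_2$ lies in $R_2$. The operator $\theta-\frac\kappa{12}E_2$ maps $R_\kappa$ to $R_{\kappa+2}$, and $12\,\theta E_2=E_2^2-E_4$. The same relations hold with $(\partial,E_2^*)$ in place of $(\theta,E_2)$. By induction on $j$, there are forms $f_{j,i}\in R_{2j-2i}$ such that
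\begin{equation}\label{quasi}
\frac{\theta^jg}{g}=\sum_{i=0}^jf_{j,i}E_2^i,\qquad\frac{\partial^jg}{g}=\sum_{i=0}^jf_{j,i}(E_2^*)^i.
\end{equation}
For every $j\geq0$, define
\[
F_j=\sum_{i=0}^jf_{j,i}\,E_{p+1}^i\,E_{p-1}^{j-i}\in R_{j(p+1)}.
\]

\begin{lemma}\label{lem:zeros}
For every $j\geq0$, the reduction of $F_j$ vanishes at no more than $(p^2-1)/8$ points of $Y_0(2)(\overline{\mathbb F}_p)$ whose elliptic curve is ordinary with automorphism group $\{\pm1\}$.
\end{lemma}

\begin{proof}
As $q$-series, $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$. Hence $F_j\equiv\theta^jg/g\pmod p$. This series has constant term $8^{-j}$, so $F_j$ is nonzero modulo $p$.

The exponents of $g$ have the form $m^2/8$. For $j\geq1$, Fermat's little theorem therefore gives
\[
\theta^{j+(p-1)/2}g\equiv\Bigl(\frac2p\Bigr)\theta^jg\pmod p.
\]
So there is a $j_0\equiv j\pmod{(p-1)/2}$ with $0\leq j_0\leq\min(j,(p-1)/2)$ such that $F_j$ and $\pm F_{j_0}$ have congruent $q$-expansions. Their weights differ by a multiple of $p-1$. By the $q$-expansion principle, $F_j\equiv\pm E_{p-1}^rF_{j_0}$ for some $r\geq0$.

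The reduction of $E_{p-1}$ is the Hasse invariant, which has no ordinary zero. The form $F_{j_0}$ has weight at most $(p^2-1)/2$. By the valence formula, a nonzero form of weight $\kappa$ on $\Gamma_0(2)$ has at most $\kappa/4$ zeros at points without extra automorphisms.
\end{proof}

\subsection{Reduction at CM points}

Define the positive real numbers
\[
\varpi=|\eta(\tau_{\cO_K})|^2,\qquad\Pi=\frac{\pi^{n/2}\varpi^{n+1/2}}{\sqrt{n!}}.
\]
Call $\tau$ \emph{admissible} if $\Z\tau+\Z$ is a fractional $\cO_K$-ideal prime to $p$. For $\fa\in\cM$, both $\tau_\fa$ and $-\bar\tau_\fa$ are admissible. To an admissible point we attach
\[
(A_\tau,\omega_\tau)=\bigl(\C/(\Z\tau+\Z),\ 2\pi i\varpi\,dz\bigr),
\]
with the subgroup generated by $1/2$. A form $f$ of weight $\kappa$ takes the value $\varpi^{-\kappa}f(\tau)$ at this object. We use three facts from the theory of complex multiplication.
\begin{enumerate}
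\item[(CM1)] The numbers $\eta(\tau)^2/\varpi$ and $\eta(2\tau)/\eta(\tau)$ are algebraic and are units at $p$ \cite[Ch.~12]{Lan}. In particular, $(A_\tau,\omega_\tau)$ is defined over $\overline\Q$ and has good reduction.
\item[(CM2)] Since $p$ splits, the reduction of $A_\tau$ is ordinary with endomorphism ring $\cO_K$, and non-isomorphic curves $A_\tau$ have non-isomorphic reductions (Deuring; see \cite[Ch.~13]{Lan}).
\item[(CM3)] Since $p$ splits, $\varpi^{-2}E_2^*(\tau)$ is algebraic and equals the value of the $p$-adic modular form $E_2$ at $(A_\tau,\omega_\tau)$ (Katz \cite[\S8.0]{Kat}). It is therefore integral, and its reduction is the value of $E_{p+1}/E_{p-1}$ at the reduction of $(A_\tau,\omega_\tau)$.
\end{enumerate}

\begin{prop}\label{prop:unit}
For every admissible $\tau$, the number $\vartheta(\tau)/\Pi$ is algebraic and integral. Any set of more than $(p^2-1)/8$ admissible points that are pairwise inequivalent under $\mathrm{SL}_2(\Z)$ contains a point at which this number is a unit.
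\end{prop}

\begin{proof}
The imaginary part of an admissible point is a unit, and so is $g(\tau)/\varpi^w$ by (CM1). By \eqref{hermite} and \eqref{quasi}, the number $\vartheta(\tau)/\Pi$ is a unit multiple of
\[
\varpi^{-2j}\sum_{i=0}^jf_{j,i}(\tau)E_2^*(\tau)^i.
\]
By (CM3) this is integral, and it reduces to the value of $F_j/E_{p-1}^j$ at the reduction of $(A_\tau,\omega_\tau)$. By (CM2), inequivalent points have distinct ordinary reductions, with automorphism group $\cO_K^\times=\{\pm1\}$. The result follows from Lemma~\ref{lem:zeros}.
\end{proof}

\section{Proofs of the main results}

\subsection{A bound independent of the weight}

For $\chi\in X_k$ put
\[
L^{\rm alg}(\chi)=\frac{(k-1)!\,L(\chi,k)}{\pi^k\varpi^{2k-1}}.
\]

\begin{thm}\label{thm:val}
Let $p$ satisfy \eqref{H}. For every $k\geq1$ with $w_k=+1$, there is a character $\chi\in X_k$ such that $L^{\rm alg}(\chi)$ is algebraic and
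\[
\ord_pL^{\rm alg}(\chi)\leq2\,\ord_p(h).
\]
\end{thm}

\begin{proof}
The points $\tau_{\fb^2}$ with $\fb\in\cM$ represent $h_0$ classes modulo $\mathrm{SL}_2(\Z)$, and so do the points $-\bar\tau_{\fb^2}$. By \eqref{H} we have $h_0>(p^2-1)/8$. The values of $\lambda$ and $\bar\lambda$ on $\cM$ are units. Proposition~\ref{prop:unit} therefore shows, for every $\chi\in X_k$, that the functions $t/\Pi$ and $\bar t/\Pi$ on $\Cl$ are integral and that each of them takes a unit value.

Start with any $\chi_0\in X_k$, with associated function $t_0$, and choose $x$ such that $t_0(x)/\Pi$ is a unit. Twisting $\chi_0$ by a character $\xi$ of $\Cl$ multiplies $t_0$ by $\xi$. Hence
\[
\sum_\xi\xi(x)^{-1}S(\chi_0\xi)=h\cdot t_0(x).
\]
So some $\chi=\chi_0\xi$ satisfies $\ord_p(S(\chi)/\Pi)\leq\ord_p(h)$. In particular $S(\chi)\neq0$.

Let $t$ now be the function attached to this $\chi$. By Proposition~\ref{prop:square}(i),
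\[
\overline{t(x')}=\zeta\cdot t(x'^{-1})\quad\text{for all $x'\in\Cl$},\qquad\text{where }\zeta=\overline{t(x^{-1})}/t(x).
\]
Since $t/\Pi$ and $\bar t/\Pi$ both have minimal valuation zero, $\zeta$ is a unit. Summing over $x'$ gives $\overline{S(\chi)}=\zeta S(\chi)$. Proposition~\ref{prop:square}(ii) now yields
\[
L^{\rm alg}(\chi)=\frac{L(\chi,k)}{\pi\Pi^2}=\frac{\zeta}{\sqrt D\cdot\#\Cl[2]}\Bigl(\frac{S(\chi)}{\Pi}\Bigr)^2,
\]
and the first factor on the right is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is contained in Theorem~\ref{thm:val}. Suppose that $2k-1$ is prime to $h$. Then $\psi\mapsto\psi^{2k-1}$ is a bijection from $X_1$ to $X_k$. By Rohrlich \cite[Thm.~1]{Roh}, the set $X_1$ is a single orbit under $\mathrm{Gal}(\overline\Q/K)$, and hence so is $X_k$. By Shimura \cite{Shi}, the central value of a newform of even weight vanishes if and only if the central values of its Galois conjugates do. This gives the second assertion.
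\end{proof}

\begin{rem}
If $D\equiv3\pmod8$, then $g=\eta^3$ and the forms $F_j$ have level one. In this case the constant $8$ in \eqref{H} can be replaced by $24$.
\end{rem}

\subsection{Katz $p$-adic $L$-functions and the proof of Theorem~\ref{B}}

For $m\in\Z$, let $\Xi_m$ be the set of the $h$ Hecke characters $\xi$ of conductor $\fd$ with
\[
\xi((\alpha))=\eps(\alpha)\alpha^{-m}\bar\alpha^{m-1}.
\]
For $k\geq1$ we have
\[
\Xi_k=\{\bar\chi\N^{-k}:\chi\in X_k\},\qquad\Xi_{1-k}=\{\chi\N^{-k}:\chi\in X_k\}.
\]
We identify these characters with their $p$-adic avatars.

Katz's $p$-adic $L$-function \cite{Kat}, \cite[Ch.~II]{dS} is a bounded measure $\mathscr L$ on the ray class group of conductor $\fd p^\infty$. For $m\geq1$ and $\xi\in\Xi_m$ it satisfies
\[
\mathscr L(\xi)=\Bigl(\frac{\Omega_p}{\Omega}\Bigr)^{2m-1}(m-1)!\,\Bigl(\frac{2\pi}{\sqrt D}\Bigr)^{m-1}\bigl(1-\xi(\fp)^{-1}p^{-1}\bigr)\bigl(1-\xi(\bar\fp)\bigr)L(\xi,0);
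\]
this is the normalization of \cite[Thm.~2.2.1]{Cas}. Here $\Omega_p$ is a $p$-adic unit, and $\Omega\cO_K$ is the period lattice of a CM elliptic curve with a differential having good reduction. Thus $\Omega/(2\pi\varpi)$ is a unit by (CM1). Both $\xi(\bar\fp)$ and $\xi(\fp)^{-1}p^{-1}$ have valuation $m-1$, and $L(\bar\chi,s)=L(\chi,s)$. Therefore
\begin{equation}\label{interp}
\ord_p\mathscr L(\bar\chi\N^{-m})=\ord_pL^{\rm alg}(\chi)\qquad(\chi\in X_m,\ m\geq2).
\end{equation}

The characters in $\Xi_{1-k}$ lie outside the range of interpolation. For them we use the following special case of \cite[Thms.~A.1.1 and A.2.1]{Cas}.

\begin{thm}[Castella--Parker]\label{thm:CP}
Let $p>3$ split in $K$, and let $\chi\in X_k$ with $w_k=-1$. Let $\mathfrak P$ be the prime of the coefficient field of $f_\chi$ induced by the embedding $\overline\Q\hookrightarrow\overline\Q_p$. If $\mathscr L(\chi\N^{-k})\neq0$, then $\mathrm H^1_f(\Q,V_{\chi,\mathfrak P})$ is one-dimensional and is spanned by the Abel--Jacobi image of a generalized Heegner cycle.
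\end{thm}

The cycle is that of Bertolini--Darmon--Prasanna for the pair $(f_{\psi'},\chi')$, where $\chi=\psi'\chi'$ is a factorization with $\chi'$ of finite order that is good in the sense of \cite[\S5.1]{Cas}. Its class is projected to the summand corresponding to $\chi$.

\begin{proof}[Proof of Theorem~\ref{B}]
Choose an unramified Hecke character $\rho$ with $\rho((\alpha))=\bar\alpha/\alpha$, so that $\rho\,\Xi_m=\Xi_{m+1}$. Its avatar takes values in the units of a finite extension of $\Q_p$. Hence $\rho^{r!}$ tends uniformly to $1$ as $r\to\infty$.

Put $k_r=1-k+r!$. For large $r$ we have $k_r\geq2$, and $k_r$ has parity opposite to that of $k$, so $w_{k_r}=+1$. By Theorem~\ref{thm:val} and \eqref{interp}, there is a character $\xi_r\in\Xi_{1-k}$ with
\[
\ord_p\mathscr L(\xi_r\rho^{r!})\leq2\,\ord_p(h).
\]
The set $\Xi_{1-k}$ is finite, so one character $\chi\N^{-k}$ equals $\xi_r$ for infinitely many $r$. Passing to the limit along these $r$ gives
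\[
\ord_p\mathscr L(\chi\N^{-k})\leq2\,\ord_p(h).
\]
In particular this value is nonzero, and Theorem~\ref{thm:CP} proves the first assertion.

If $2k-1$ is prime to $h$, the newforms $f_\chi$ with $\chi\in X_k$ are all Galois conjugate, as we saw in the proof of Theorem~\ref{A}. Transporting $\mathfrak P$ by the conjugation gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

By genus theory and Siegel's theorem, $h_0\gg D^{2/5}$. Let $X$ be large, and let $\mathcal E$ be the set of $D\in(X/2,X]$ for which no prime satisfies \eqref{H}. If $D\in\mathcal E$, no prime in $[5,X^{1/6}]$ splits in $\Q(\sqrt{-D})$.

Let $\mathcal N$ be the set of products of six distinct primes from this interval, so that $\#\mathcal N\gg X/(\log X)^6$. For $D\in\mathcal E$ and $m\in\mathcal N$, the symbol $(\frac mD)$ equals $1$ if $m$ is prime to $D$, and $0$ otherwise. Since $D$ has $O(\log X)$ prime factors,
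\[
\sum_{m\in\mathcal N}\Bigl(\frac mD\Bigr)\geq\frac12\,\#\mathcal N.
\]
Heath-Brown's large sieve \cite[Thm.~1]{HB} states that, with both sums over odd squarefree integers,
\[
\sum_{D\leq X}\Bigl|\sum_{m\leq X}a_m\Bigl(\frac mD\Bigr)\Bigr|^2\ll_\epsilon X^{1+\epsilon}\sum_{m\leq X}|a_m|^2.
\]
Applying it to the characteristic function of $\mathcal N$, we obtain $\#\mathcal E\ll_\epsilon X^{\epsilon}(\log X)^6$. Summing over dyadic intervals proves the first assertion.

Now suppose that there is a common zero-free half-plane $\mathrm{Re}(s)>1-\delta$, with $0<\delta<1/2$. The explicit formula gives
\[
\sum_{p\leq x}\eps(p)\log p\ll_\delta x^{1-\delta}\log^2(Dx).
\]
Take $x=D^{1/6}$. If no prime in $[5,x]$ were split, the left-hand side would be $-(1+o(1))x$, which is impossible for large $D$. So for all large $D$ some prime in $[5,D^{1/6}]$ splits, and it satisfies \eqref{H}. \qed

\end{document}
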